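\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rp}{\R_{\geq 0}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
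\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Tame and wild automorphisms of free lattice-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} Primary: 06F20. Secondary: 06D35, 14M25, 20F05, 57R50}
\keywords{Lattice-ordered Abelian group, MV-algebra, tame automorphism, unimodular fan, mapping class group of the four-sphere}

\begin{document}

\begin{abstract}
We prove that every automorphism of the free Abelian lattice-group of rank at most four is tame, and that the automorphism group is generated by the linear substitutions and one more. In rank five, the orientation-preserving automorphisms modulo the tame ones form a group isomorphic to the smooth mapping class group of the four-sphere. Wild automorphisms remain wild when generators are added. Hence an exotic diffeomorphism of the four-sphere, whose existence has recently been announced, yields wild automorphisms in every rank from five on.
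\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Nielsen, each automorphism of a free group of finite rank is a composite of substitutions that alter one generator at a time. Jung and van der Kulk proved the same for polynomial algebras in two variables over a field, and Shestakov and Umirbaev \cite{SU} showed that it fails for three variables in characteristic zero. This paper treats the corresponding question for the free Abelian lattice-group $F_n$ on generators $x_1,\dots,x_n$.

An automorphism of $F_n$ is \emph{elementary} if it replaces one generator $x_i$ with $\pm x_i+f$, where $f$ is a lattice-group term in the other generators, and fixes the rest. It is \emph{tame} if it is a composite of elementary ones, and \emph{wild} otherwise. Automorphisms of $F_n$ correspond to certain piecewise-linear homeomorphisms of $\R^n$, so each either preserves or reverses orientation. Our main result, Theorem~\ref{t:main}, gives the following picture.
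\begin{enumerate}
\item For $n\leq 4$ every automorphism of $F_n$ is tame. For $2\leq n\leq4$ the group $\Aut F_n$ is generated by $\GL_n(\Z)$ and the substitution $x_1\mapsto x_1+(x_2\vee 0)$.
\item The orientation-preserving automorphisms of $F_5$ modulo the tame ones form a group isomorphic to $\pi_0\Diff^+(S^4)$.
\item If $\pi_0\Diff^+(S^4)$ is non-trivial, then $F_n$ has wild automorphisms for all $n\geq5$.
\end{enumerate}
In particular, $F_5$ has a wild automorphism if, and only if, $S^4$ has an \emph{exotic} diffeomorphism: one that preserves orientation and is not smoothly isotopic to the identity. Gabai, Gay, and Hartman \cite{GGH} have announced that such diffeomorphisms exist; see also the recent preprint of Kang, Park, and Taniguchi \cite{KPT}. Granted their existence, all automorphisms of $F_n$ are tame exactly when $n\leq 4$. The three statements above do not depend on these two papers.

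The question belongs to the algebraic geometry of MV-algebras and lattice-groups advocated by Marra and Menni \cite{MM}. They determined the discrete objects of that geometry, which are dual to the separable MV-algebras. In positive dimension, the simplest local object is the MV-algebra of germs at an interior lattice point of a polytope of dimension $n$ in $\R^n$. Its automorphisms, the changes of local coordinates, are those of $F_n$. Our result says which changes of coordinates can be carried out one coordinate at a time. The first obstruction turns out to be a group from smooth topology, although only integer piecewise-linear maps are involved.

The orientation-preserving automorphisms of $F_2$ form Thompson's group $T$, and for $n=2$ the first statement is due to Usnich \cite{Usnich}; Blanc \cite{Blanc} proved a birational counterpart. In higher rank the groups are the spherical versions of Thurston's piecewise integral projective groups \cite[\S7]{CFP}. The related automorphism groups of free MV-algebras were studied by Panti \cite{Panti}. We know of no published treatment of tameness for $n\geq3$.

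Several of our methods have precedents. Deformations of simplexwise linear maps were studied by Cairns \cite{Cairns} in dimension two and by Starbird \cite{Starbird} in dimension three, and Kuiper \cite{Kuiper} related them to smoothing theory. Section~\ref{s:smooth} follows the plan of Munkres \cite{Munkres}, who smooths a homeomorphism one skeleton at a time. Section~\ref{s:normal} uses a compression argument of the kind familiar from \cite{Epstein}, and the gluing of balls in Section~\ref{s:glue} is in the spirit of \cite{MW}.

The paper is organised as follows. Sections~\ref{s:cones} and~\ref{s:shears} contain the polyhedral preliminaries, and show that wild automorphisms stay wild when generators are added. In Section~\ref{s:normal} we prove that tameness in rank $n-1$ makes the failure of tameness in rank $n$ an Abelian group. Sections~\ref{s:glue} and~\ref{s:slides} show that this group is unchanged if rational coefficients are allowed. With rational coefficients maps can be deformed, and in Section~\ref{s:smooth} we deform them into smooth ones. Section~\ref{s:main} assembles the main result. Appendix~\ref{a:mv} is about MV-algebras.

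\section{Cones, balls, and spheres}\label{s:cones}

This section fixes terminology. We refer to \cite{Fulton} for fans and to \cite{RS} for piecewise-linear (PL) topology.

A \emph{cone} is a convex rational polyhedral cone in some $\R^N$, possibly containing lines. A \emph{fan} is a finite complex of cones; it is \emph{complete} if its support is $\R^N$. A \emph{conical polyhedron} is the support of a fan. A map defined on a conical polyhedron $X$ is \emph{integral} if it is linear with integer coefficients on each cone of some fan with support $X$. \emph{Rational} maps are defined likewise. Isomorphisms and automorphisms of conical polyhedra are always understood to be integral maps with integral inverse.

A cone is \emph{unimodular} if it is generated by part of a basis of $\Z^N$, and a fan is unimodular if its cones are. Every fan has a unimodular refinement, which for a simplicial fan can be reached by stellar subdivisions \cite[\S2.6]{Fulton}. The \emph{blow-up} of a unimodular fan at one of its cones is the stellar subdivision at the sum of the primitive generators of that cone. It is again unimodular. We speak of an \emph{edge blow-up} when the cone has two generators. We shall need two well-known results.

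\begin{theorem}\label{t:toric}
\begin{enumerate}
\item \textup{(De Concini--Procesi \cite{DCP}.)} Any complete unimodular fan can be turned by edge blow-ups into a refinement of any given complete fan.
\item \textup{(Morelli \cite{Morelli}, W\l odarczyk \cite{Wlo}; see also \cite{AMR}.)} Any two unimodular fans with the same support are related by a finite sequence of blow-ups and their inverses.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:valuation}
Let $\sigma$ be a unimodular cone of dimension $n$, and let $m$ assign an element of an Abelian group to each $n$-dimensional unimodular cone contained in $\sigma$. If $m$ is additive under edge blow-ups, then $m(\sigma)$ is the sum of $m$ over the maximal cones of any unimodular fan with support $\sigma$.
\end{lemma}
\begin{proof}
By Theorem~\ref{t:toric}(2) it is enough to prove additivity under the blow-up at a face with generators $a_1,\dots,a_k$. We use induction on $k\geq2$. Put $b=a_1+\dots+a_{k-1}$. Subdividing at $b$ and then at $b+a_k$ gives the same fan as subdividing at $b+a_k$ and then at $b$. Three of these four blow-ups preserve the sum of $m$, by induction or by hypothesis. So does the fourth, then.
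\end{proof}

\begin{definition}
A \emph{sphere of rank $k$} is a conical polyhedron isomorphic to $\R^k$. A \emph{ball of rank $k$} is one isomorphic to $H^k=\R^{k-1}\times\Rp$.
\end{definition}

The first item below goes back to Beynon \cite{Beynon}.

\begin{lemma}\label{l:balls}
\begin{enumerate}
\item If the simplicial complex of a simplicial fan is a PL ball or sphere of dimension $k-1$, then its support is, respectively, a ball or sphere of rank $k$.
\item An isomorphism between the boundaries of two balls extends to the balls.
\item An isomorphism between balls of rank $k$ contained in spheres of rank $k$ extends to the spheres.
\item An isomorphism between balls of rank $k-1$ contained in the boundaries of balls of rank $k$ extends to the latter balls.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item we may assume that the fan is unimodular. Unimodular fans with isomorphic complexes have isomorphic supports. Every finite simplicial complex is that of a fan of coordinate cones, and each stellar subdivision of the complex is realised by a blow-up, which does not change the support. It remains to recall the Alexander--Newman theorem: PL homeomorphic complexes are related by stellar subdivisions, their inverses, and isomorphisms \cite{Lickorish}.

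The second item holds because a ball $B$ is isomorphic to $\partial B\times\Rp$. The third follows from the first two, since the closure of the complement of a PL ball in a PL sphere of the same dimension is a PL ball \cite[3.13]{RS}. The fourth follows from the third and the second.
\end{proof}

Thus a cone that is not a linear subspace is a ball, and rational homeomorphisms carry balls to balls and spheres to spheres.

Let $B_1,B_2$ be balls of rank $k$. Suppose that $D=B_1\cap B_2$ is either the boundary of both, or a ball of rank $k-1$ contained in both boundaries. We then call $X=B_1\cup B_2$ a \emph{splitting}. By Lemma~\ref{l:balls} it is isomorphic to the splitting of $\R\times D$ along $0\times D$. So $X$ is a sphere in the first case and a ball in the second.

\section{Shears and links}\label{s:shears}

The lattice-group $F_n$ is that of all integral maps $\R^n\to\R$, and $\Aut F_n$ is anti-isomorphic to the group $G_n$ of automorphisms of the conical polyhedron $\R^n$ \cite{Beynon}. We work with $G_n$ from now on. A \emph{shear} is a map $x\mapsto x+f(x)e_i$, where $f\in F_n$ does not depend on $x_i$. An example is
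\[
\mu(x)=x+(x_2\vee0)\,e_1 .
\]
The tame automorphisms correspond to the subgroup $T_n$ generated by $\GL_n(\Z)$ and the shears. We write $G_n^+$ and $T_n^+$ for the orientation-preserving subgroups. The group generated by the shears contains $\SL_n(\Z)$ and is normalised by the coordinate reflections, so it is $T_n^+$.

Clearly $G_1=T_1$. We include a proof of the next case for completeness.

\begin{lemma}[\cite{Usnich}]\label{l:two}
$G_2=T_2$.
\end{lemma}
\begin{proof}
Consider complete unimodular fans in $\R^2$ with $k$ rays, one of which is marked. Between two of them there is a unique element of $G_2^+$ that carries cones linearly to cones and respects the marks. Every element of $G_2^+$ arises in this way. We show by induction on $k$ that these maps are tame, using \cite[\S2.5]{Fulton}.

For $k=3$ they are linear. For $k=4$ a linear map and a shear carry the fan to the coordinate fan, whose rotations are linear. For $k\geq5$ some generator is the sum of its two neighbours. If both marks are of this kind, remove them and use the induction hypothesis. It remains to find one fan with $k$ rays whose rotation by one step is tame. Any fan with consecutive generators $(1,0),(1,1),(0,1),(-1,0)$ will do, as the middle two are both of that kind.
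\end{proof}

Given a simplicial fan with a rational generator chosen on each ray, the \emph{hat} at a generator $a$ is the function that is linear on each cone, equals $1$ at $a$, and vanishes at the other generators. For unimodular fans we choose the primitive generators. The hats of complete unimodular fans in $\R^m$ generate $F_m$ as a group.

\begin{lemma}\label{l:generators}
Let $n\geq2$, and assume $G_m=T_m$ for all $m<n$. Then $T_n$ is generated by $\GL_n(\Z)$ and $\mu$. If $n\geq3$, then $T_n^+$ is perfect.
\end{lemma}
\begin{proof}
For $f\in F_{n-1}$ put $s_f(x)=x+f(x_1,\dots,x_{n-1})e_n$. Let $h$ be the hat at $a$ of a complete unimodular fan in $\R^{n-1}$. The star of $a$ is the product of a sphere of rank $n-2$ with the ray of $a$, and $h$ is the second projection. By Lemma~\ref{l:balls} there is $g\in G_{n-1}$ with $hg=x_{n-1}\vee0$. So $g\times\id$ conjugates $s_h$ to a linear conjugate of $\mu$. The first assertion follows by induction on $n$.

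If $n\geq3$ we can take $g\in G_{n-1}^+$, so all the $s_h$ are conjugate in $T_n^+$. An edge blow-up writes $h$ as a sum of two hats. Hence the common class of the $s_h$ in the Abelianisation equals its double, and is zero. The conjugates of the $s_h$ under $\SL_n(\Z)$ generate $T_n^+$.
\end{proof}

The \emph{tangent map} of a piecewise-linear map $\varphi$ at a point $p$ is
\[
\varphi_p(x)=\varepsilon^{-1}\bigl(\varphi(p+\varepsilon x)-\varphi(p)\bigr)\qquad(\varepsilon>0\text{ small}).
\]
Tangent maps obey the chain rule. Let $\varphi\in G_n$ be linear on the cones of a complete unimodular fan, and let $\sigma$ be a cone of that fan of dimension $k\geq1$. The map $\varphi_p\in G_n$ is the same for all $p$ in the relative interior of $\sigma$, and agrees with $\varphi$ on the star of $\sigma$. For suitable bases of $\Z^n$ in source and target it has the form
\begin{equation}\label{e:tangent}
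(v,y)\longmapsto\bigl(v+f(y),\psi_\sigma(y)\bigr),\qquad v\in\R^k,\ y\in\R^{n-k},
\end{equation}
with $f$ integral and $\psi_\sigma\in G_{n-k}$. This is a product of shears followed by $\id\times\psi_\sigma$.

If $p\in\Z^n$ is primitive then so is $\varphi(p)$, and $\varphi_p$ induces a map $\R^n/\R p\to\R^n/\R\varphi(p)$. Choosing bases of the quotient lattices we get an element of $G_{n-1}$, the \emph{link} of $\varphi$ at $p$. It is defined up to multiplication by $\GL_{n-1}(\Z)$ on either side.

\begin{prop}\label{p:stable}
Let $n\geq2$.
\begin{enumerate}
\item If $\psi\in G_{n-1}$ is wild, then so is $\psi\times\id\in G_n$.
\item If $G_n$ is generated by $T_n$ and finitely many elements, then $G_{n-1}$ is generated by $T_{n-1}$ and finitely many elements.
\end{enumerate}
\end{prop}
\begin{proof}
Let $K$ be a group with $T_{n-1}\subseteq K\subseteq G_{n-1}$. By the chain rule, the elements of $G_n$ with all links in $K$ form a subgroup $\widetilde K$. We check that it contains $T_n$. The link of a shear along $e_i$ at $\pm e_i$ is the identity. Its tangent map at any other primitive $p$ has the form \eqref{e:tangent}, with the plane spanned by $p$ and $e_i$ as $\R^k$ and the identity as $\psi_\sigma$. So the link at $p$ is tame.

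The link of $\psi\times\id$ at $e_n$ is $\psi$. Taking $K=T_{n-1}$ proves the first item. By \eqref{e:tangent}, the links of a given $\varphi$ lie in the group generated by $T_{n-1}$ and the finitely many maps $\id\times\psi_\sigma$. Under the hypothesis of the second item, therefore, $\widetilde K=G_n$ for some $K$ generated by $T_{n-1}$ and finitely many elements. Considering $\psi\times\id$ again, we get $K=G_{n-1}$.
\end{proof}

\section{The tame subgroup is normal}\label{s:normal}

In this section and the next two we assume that
\begin{equation}\label{e:hyp}
n\geq3\quad\text{and}\quad G_{n-1}=T_{n-1}.
\end{equation}
Neighbourhoods in this section are taken in the sphere of rays of $\R^n$. We say that $g\in G_n^+$ is \emph{tame on} a set if it agrees there with an element of $T_n^+$, and \emph{tame near} the set if it is tame on a neighbourhood. By \eqref{e:tangent} and \eqref{e:hyp}, every $g\in G_n^+$ is tame near every ray.

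\begin{lemma}\label{l:merge}
Let an edge blow-up divide the $n$-dimensional unimodular cone $\sigma$ into $\sigma_1$ and $\sigma_2$. If $g\in G_n^+$ is tame near $\sigma_1$ and near $\sigma_2$, then it is tame near $\sigma$.
\end{lemma}
\begin{proof}
Say $g$ agrees with $t_i\in T_n^+$ on an open neighbourhood $V_i$ of $\sigma_i$. It suffices to find $c\in T_n^+$ supported in $V_2$ with $c\sigma=\sigma_1$. For then $gcg^{-1}=t_2ct_2^{-1}$, and on the neighbourhood $c^{-1}V_1$ of $\sigma$ we have
\[
g=(gcg^{-1})^{-1}gc=(t_2ct_2^{-1})^{-1}t_1c .
\]

Choose a basis of $\Z^n$ in which $\sigma=\Rp^2\times\Rp^{n-2}$ and $\sigma_i=Q_i\times\Rp^{n-2}$. Widen $Q_2$ slightly on both sides to a pointed cone $Q$ such that the rays of $Q\times\Rp^{n-2}$ lie in $V_2$. By Lemma~\ref{l:balls} there is $f\in G_2^+$ supported in $Q$ with $f(\Rp^2)=Q_1$. It is tame by Lemma~\ref{l:two}. Fix a non-zero integer vector $w\in Q$, and for a positive integer $k$ put
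\[
s(z,y)=\bigl(z+k\,\nu(y)\,w,\ y\bigr),\qquad \nu(y)=\textstyle\sum_i\max(-y_i,0).
\]
This is a product of shears. Let $c=s(f\times\id)s^{-1}$. Since $s$ is the identity where $y\geq0$, we have $c\sigma=\sigma_1$. The support of $c$ lies in $s(Q\times\R^{n-2})$. A point $s(z,y)$ of this set is within $\nu(y)$ of $Q\times\Rp^{n-2}$, and its norm is at least a constant times $k\nu(y)$ because $Q$ is pointed. So the support lies in $V_2$ when $k$ is large.
\end{proof}

\begin{prop}\label{p:normal}
The subgroup $T_n^+$ is normal in $G_n^+$, and the quotient is Abelian.
\end{prop}
\begin{proof}
Let $g\in G_n^+$. By compactness, $g$ is tame near each cone of some complete fan. By Theorem~\ref{t:toric}(1) we may assume that this fan arises from the coordinate fan by edge blow-ups. Undoing them one at a time, Lemma~\ref{l:merge} shows that $g$ is tame on the orthant $O=\Rp^n$.

Any ball $B\subseteq\R^n$ of rank $n$ is $hO$ for some $h\in G_n^+$, by Lemma~\ref{l:balls}. Both $h$ and $gh$ are tame on $O$, so $g$ is tame on $B$.

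The group $T_n^+$ is generated by the shears given by hats, and each such shear $s$ is supported in a ball. If $g$ agrees with $t\in T_n^+$ on that ball, then $gsg^{-1}=tst^{-1}$. This proves normality. Finally, any two cosets have representatives that are the identity on $H^n$ and on $-H^n$, respectively, and these commute.
\end{proof}

We put $A=G_n^+/T_n^+$, written additively, and denote the class of $g$ by $[g]$.

\section{Gluing balls}\label{s:glue}

We now attach an $A$-torsor to each ball and show that elements of these torsors can be glued coherently. Unless another rank is indicated, balls and spheres in this section have rank $n$ and are oriented, and isomorphisms between them preserve orientation.

If $X$ is a sphere, any isomorphism with $\R^n$ induces a homomorphism
\[
\delta_X\colon\Aut^+X\longrightarrow A,
\]
which does not depend on the isomorphism because $A$ is Abelian. If $X$ is a ball, then $\widehat X=(X\times0)\cup(\partial X\times\Rp)$ is a sphere, and $\varphi\in\Aut^+X$ extends to $\widehat\varphi\in\Aut^+\widehat X$ by restricting $\varphi\times\id$. We set $\delta_X(\varphi)=\delta_{\widehat X}(\widehat\varphi)$. These homomorphisms are compatible with isomorphisms.

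\begin{lemma}\label{l:product}
Let $Y$ be a ball or sphere of rank $n-1$, let $\psi\in\Aut^+Y$, and let $X$ be $Y\times\R$ or $Y\times\Rp$. Then $\delta_X(\psi\times\id)=0$.
\end{lemma}
\begin{proof}
If $Y$ is a sphere, then $X$ or $\widehat X$ is $Y\times\R$, and the claim is \eqref{e:hyp}. If $Y$ is a ball, we identify $\widehat X$ with $\widehat Y\times\R$ so that the automorphism becomes $\widehat\psi\times\id$. This is immediate for $X=Y\times\R$. For $X=Y\times\Rp$ we have $\widehat X=(Y\times\partial\Rp^2)\cup(\partial Y\times\Rp^2)$, and we use an isomorphism $\Rp^2\cong H^2$.
\end{proof}

\begin{lemma}\label{l:additive}
Let $X=B_1\cup B_2$ be a splitting, and let $\varphi\in\Aut^+X$ preserve $B_1$ and $B_2$. Then $\delta_X(\varphi)=\delta_{B_1}(\varphi)+\delta_{B_2}(\varphi)$.
\end{lemma}
\begin{proof}
We may assume that $X=\R\times D$ is $\R^n$ or $H^n$, split along $x_1=0$. Both sides of the equation are homomorphisms in $\varphi$, and they vanish on $\id\times\varphi|_D$ by Lemma~\ref{l:product}. So we may assume that $\varphi$ is the identity on $D$, and then, treating the halves separately, that it is the identity on $B_2$. If $X=H^n=\partial X\times\Rp$, both sides also vanish on $\varphi|_{\partial X}\times\id$, so we may further assume that $\varphi$ is the identity on $\partial X$.

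Now each side is the class of $\varphi|_{B_1}$ extended by the identity to a sphere containing $B_1$. The two classes agree by Lemma~\ref{l:balls}(3).
\end{proof}

For a sphere or ball $X$, let $X_0$ be $\R^n$ or $H^n$ accordingly. Define $\tau(X)$ as the set of pairs $(\alpha,a)$, with $\alpha\colon X_0\to X$ an isomorphism and $a\in A$, modulo the relations $(\alpha\varphi,a)=(\alpha,a+\delta_{X_0}(\varphi))$. Then $A$ acts freely and transitively on $\tau(X)$. Isomorphisms induce equivariant bijections between these torsors, and $\varphi\in\Aut^+X$ acts on $\tau(X)$ by adding $\delta_X(\varphi)$.

\begin{lemma}\label{l:star}
One can assign to each splitting $X=B_1\cup B_2$ an operation
\[
*\colon\tau(B_1)\times\tau(B_2)\longrightarrow\tau(X),
\]
compatibly with isomorphisms of splittings, in such a way that $u_1*u_2=u_2*u_1$ and $(u_1+a)*u_2=(u_1*u_2)+a$ for $a\in A$.
\end{lemma}
\begin{proof}
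Split $X_0$ along $x_1=0$ into $B_+$ and $B_-$. The involution $\iota$ that changes the signs of $x_1$ and $x_2$ exchanges the halves, and $\delta_{X_0}(\iota)=0$ by Lemma~\ref{l:product}, as $n\geq3$. Choose $u\in\tau(B_+)$ and $v\in\tau(X_0)$, and put $(u+a)*(\iota u+b)=v+a+b$. Transport this operation to any ordered splitting along an isomorphism with $(B_+,B_-)$. By Lemma~\ref{l:additive} the result does not depend on the isomorphism. It is symmetric because $\iota u*u=\iota(u*\iota u)=\iota v=v$.
\end{proof}

We fix such operations. Let $\calP_n$ be the group of orientation-preserving rational homeomorphisms of $\R^n$, and let $\theta\in\calP_n$. A \emph{cell} is an $n$-dimensional cone in $\R^n$, possibly $\R^n$ itself. A rational linear hyperplane \emph{cuts} a cell $C$ if it meets its interior. It then divides $C$ into cells $C_+$ and $C_-$, and $\theta C=\theta C_+\cup\theta C_-$ is a splitting.

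Suppose $C$ is divided into cells $C_i$ by cutting along the members of a finite list of hyperplanes, one after another. Given elements $u_i\in\tau(\theta C_i)$, we can undo the cuts in reverse order using $*$. The result is an element of $\tau(\theta C)$, the \emph{gluing} of the $u_i$.

\begin{prop}\label{p:order}
The gluing does not depend on the order of the hyperplanes.
\end{prop}
\begin{proof}
It suffices to exchange two consecutive hyperplanes. So we may assume there are just two, $L\neq L'$, and that both cut $C$. We omit $\theta$ from the notation: all balls below are to be replaced by their images under $\theta$.

\emph{First case: $L\cap L'$ misses the interior of $C$.} There are three pieces $B_1,B_2,B_3$. The walls $D=B_1\cap B_2$ and $D'=B_2\cap B_3$ are balls of rank $n-1$ in $\partial B_2$, and $B_1\cap B_3\subseteq D\cap D'\subseteq\partial D\cap\partial D'$. We must show that $(u_1*u_2)*u_3=u_1*(u_2*u_3)$.

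Identify $B_2$ with $\partial B_2\times\Rp$, and put $E=D\times\Rp$. The balls $B_1\cup E$ and $E$ both contain $\partial D\times\Rp$ in their boundary. By Lemma~\ref{l:balls}(4) there is an isomorphism $B_1\cup E\to E$ that is the identity on $\partial D\times\Rp$. Extend it by the identity to an isomorphism $\alpha\colon C\to B_2\cup B_3$. Define $\alpha'\colon C\to B_1\cup B_2$ in the same way from $B_3$ and $D'\times\Rp$. Then $\alpha\alpha'=\alpha'\alpha$ as isomorphisms $C\to B_2$.

Write $\alpha(u_1*u_2)=u_2+a$ and $\alpha'(u_2*u_3)=u_2+a'$. Since $\alpha'$ is the identity on $B_1$, Lemma~\ref{l:star} gives
\[
\alpha\alpha'\bigl(u_1*(u_2*u_3)\bigr)=\alpha\bigl(u_1*(u_2+a')\bigr)=u_2+a+a'.
\]
Symmetrically, $\alpha'\alpha((u_1*u_2)*u_3)=u_2+a+a'$. This settles the first case.

\emph{Second case: $L\cap L'$ meets the interior of $C$.} There are four pieces, separated by four half-walls around the axis $Z=C\cap L\cap L'$. Let $\epsilon(L,L')\in A$ be the gluing that ends with $L$ minus the gluing that ends with $L'$. It does not depend on the $u_i$.

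We claim that $\epsilon$ takes the same value on all ordered pairs of distinct rational hyperplanes through $L\cap L'$. Given two such pairs, match their half-walls so as to respect both the order of the pairs and the cyclic order around $Z$. Each half-wall is a ball of rank $n-1$. If $C=\R^n$ its boundary is $Z$, and otherwise $Z$ is a ball of rank $n-2$ in its boundary. So the identity of $Z$ extends to isomorphisms between matched half-walls. The union of two consecutive half-walls is either the boundary of a piece, or a ball of rank $n-1$ in that boundary, so we can extend over the pieces too. The resulting automorphism of $C$ preserves orientation, because it fixes $Z$ and respects the cyclic order. The claim follows from Lemma~\ref{l:star}.

Take a third such hyperplane $L''$, and choose elements for the six pieces cut out by $L,L',L''$. By the first case, a gluing that ends with $L$ has a well-defined value $\gamma_L$, and similarly for $L'$ and $L''$. Gluing along $L''$ first shows that $\gamma_L-\gamma_{L'}=\epsilon$. Likewise $\gamma_{L'}-\gamma_{L''}=\epsilon$ and $\gamma_L-\gamma_{L''}=\epsilon$. Hence $2\epsilon=\epsilon$, and $\epsilon=0$.
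\end{proof}

\section{Rational maps, and slides}\label{s:slides}

An element $e\in\calP_n$ is a \emph{slide} if there is a non-zero $w\in\Q^n$ such that $e(x)-x\in\R w$ for all $x$. A slide maps each line parallel to $w$ increasingly onto itself. Let $\calS_n$ be the group generated by the slides. It contains $T_n^+$. In this section we compare the inclusions $T_n^+\subseteq G_n^+$ and $\calS_n\subseteq\calP_n$.

\begin{lemma}\label{l:onto}
$\calP_n=\calS_n\,G_n^+$.
\end{lemma}
\begin{proof}
Let $\theta\in\calP_n$ be linear on the cones of a complete unimodular fan $\Sigma$. The simplicial fan $\theta\Sigma$ can be made unimodular by stellar subdivisions. Suppose the first is at a rational point $p$ in the relative interior of $\theta\sigma$. Blow up $\Sigma$ at $\sigma$, and let $q$ be the image under $\theta$ of the new generator. If $h$ is the hat at $q$ of the image fan, then $e(x)=x+h(x)(p-q)$ is a slide. It carries the subdivision of $\theta\Sigma$ at $q$ to the subdivision at $p$. Replace $\theta$ with $e\theta$ and $\Sigma$ with its blow-up, and repeat.

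In the end both $\Sigma$ and $\theta\Sigma$ are unimodular. Slides of the same form rescale the rays of $\theta\Sigma$ one at a time, until primitive generators go to primitive generators. The resulting map lies in $G_n^+$.
\end{proof}

It is harder to show that $G_n^+\cap\calS_n=T_n^+$. We shall extend $g\mapsto[g]$ to a function on $\calP_n$ that is unchanged by slides.

\begin{lemma}\label{l:t}
One can choose $t(\sigma)\in\tau(\sigma)$ for each unimodular cell $\sigma$, equivariantly under $\SL_n(\Z)$, so that $t(\sigma)=t(\sigma_1)*t(\sigma_2)$ whenever an edge blow-up divides $\sigma$ into $\sigma_1$ and $\sigma_2$.
\end{lemma}
\begin{proof}
The stabiliser of the orthant $O$ in $\SL_n(\Z)$ consists of the even permutations of coordinates. They act trivially on $\tau(O)$, by Lemma~\ref{l:product} and the isomorphism $\partial O\times\Rp\to O$ given by $(y,s)\mapsto y+s(1,\dots,1)$. So any element of $\tau(O)$ extends to an equivariant choice $t$. Since $n\geq3$, the group $\SL_n(\Z)$ is transitive on unimodular cells with a distinguished two-dimensional face. Hence $t(\sigma_1)*t(\sigma_2)-t(\sigma)$ is a constant $a\in A$. Replace $t$ with $t-a$.
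\end{proof}

Let $\theta\in\calP_n$. A \emph{$\theta$-system} on a cell $C_0$ assigns $u(C)\in\tau(\theta C)$ to each cell $C\subseteq C_0$, so that $u(C)=u(C_+)*u(C_-)$ for every cut. The difference of two $\theta$-systems is an $A$-valued function that is additive under cuts. It is then additive under any finite subdivision into cells, as one sees by cutting along all the facets. Therefore:
\begin{equation}\label{e:unique}
\text{two $\theta$-systems that agree on the cells of a subdivision of $C$ agree on $C$.}
\end{equation}

Call a cell $\sigma$ \emph{$\theta$-basic} if $\theta$ is linear on $\sigma$ and $\theta\sigma$ is unimodular. Any fan whose support is a cell has a refinement whose maximal cones are $\theta$-basic: refine it so that $\theta$ is linear on each cone, take a unimodular refinement of the image, and pull back.

\begin{lemma}\label{l:system}
There is a unique $\theta$-system $u_\theta$ on $\R^n$ with $u_\theta(\sigma)=t(\theta\sigma)$ for all $\theta$-basic $\sigma$.
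\end{lemma}
\begin{proof}
Uniqueness follows from \eqref{e:unique}. For existence we first construct some $\theta$-system $u$. Enumerate the rational hyperplanes as $L_1,L_2,\dots$ and choose an element of $\tau(\R^n)$. Recursively choose elements for the chambers of $L_1,\dots,L_k$ that glue to those already chosen for $L_1,\dots,L_{k-1}$. Any cell $C$ is a union of chambers for large $k$; let $u(C)$ be the gluing of their elements. By Proposition~\ref{p:order} this is a well-defined $\theta$-system.

For $\theta$-basic $\sigma$ put $m(\sigma)=t(\theta\sigma)-u(\sigma)\in A$. An edge blow-up of $\theta\sigma$ corresponds to a cut of $\sigma$, so $m$ is additive under it by Lemma~\ref{l:t}. For any cell $C$, define $m(C)$ by summing over a fan of $\theta$-basic cells with support $C$. Two such fans have a common refinement of the same kind, so $m(C)$ is well defined by Lemma~\ref{l:valuation}. Choosing the fan compatibly with a given cut shows that $m$ is additive under cuts. Put $u_\theta=u+m$.
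\end{proof}

\begin{theorem}\label{t:integral}
Under the hypothesis \eqref{e:hyp}, $G_n^+\cap\calS_n=T_n^+$.
\end{theorem}
\begin{proof}
Put $c(\theta)=u_\theta(\R^n)\in\tau(\R^n)$. We show that
\[
c(g\theta)=c(\theta)+[g]\quad\text{for }g\in G_n^+,\qquad c(\theta e)=c(\theta)\quad\text{for every slide }e.
\]
The inverse of a slide is a slide. So for $g\in G_n^+\cap\calS_n$ these equations give $c(\id)+[g]=c(g)=c(\id)$, whence $g\in T_n^+$.

The assignment $C\mapsto g\,u_\theta(C)$ is a $g\theta$-system. It agrees with $u_{g\theta}$ on each $\theta$-basic $\sigma$ such that $g$ is linear on $\theta\sigma$, because $t$ is equivariant. Such cells subdivide $\R^n$, so \eqref{e:unique} gives the first equation.

Let $e$ be a slide, and call its direction vertical. It is linear on the chambers of a finite arrangement of rational hyperplanes. The non-vertical ones are the graphs of linear forms $\ell_i$. Cut $\R^n$ first along the vertical hyperplanes of the arrangement and along the vertical hyperplanes $\ell_i=\ell_j$. Every cell arising so far is a union of vertical lines, so $e$ maps it onto itself. In each of the resulting columns the graphs are linearly ordered; cut along them in turn. Within a column, $e$ carries these graphs to graphs of linear forms, in the same order. Thus $e$ carries every cut in this process to a cut of a cell, and it is linear on the final cells.

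Let $C$ be a final cell. Then $C'\mapsto u_\theta(eC')$ is a $\theta e$-system on $C$ that agrees with $u_{\theta e}$ on the $\theta e$-basic cells. So $u_{\theta e}(C)=u_\theta(eC)$ by \eqref{e:unique}. Undoing the cuts one at a time, the same equality holds for every cell in the process. For $\R^n$ it is the second equation.
\end{proof}

\section{Smoothing}\label{s:smooth}

In this section we compute $\calP_n/\calS_n$ for $n\leq5$. The hypothesis \eqref{e:hyp} is not used.

Consider the Banach space of positively homogeneous Lipschitz maps $\R^m\to\R^m$, normed by the Lipschitz constant. Let $\PL_m$ be the subspace of maps that are linear, with real coefficients, on the cones of some complete fan. Let $\calL_m$ be its closure. Since fans are rational, the rational maps are dense in $\calL_m$. Every homogeneous map that is $C^1$ off the origin lies in $\calL_m$: interpolate it on finer and finer standard grid triangulations of the boundary of the cube.

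Let $\calU_m\subseteq\calL_m$ be the open set of orientation-preserving bi-Lipschitz homeomorphisms. It contains $\calP_m$. For $m\geq2$ it also contains $\Diff^+(S^{m-1})$, by homogeneous extension.

\begin{lemma}\label{l:degree}
Suppose a path in $\PL_m$ starts in $\calU_m$, and all linear pieces of its members have positive determinant. Then it stays in $\calU_m$.
\end{lemma}
\begin{proof}
These maps vanish only at the origin. So they are proper, and their degree is constant along the path, equal to $1$. They have finite fibres and positive local degree at each point. Hence they are bijective.
\end{proof}

Following Clarke \cite{Clarke}, let $\partial\varphi(x)$ be the convex hull of all limits of derivatives $D\varphi(x_k)$ with $x_k\to x$. This is a compact set of matrices, upper semicontinuous in $(\varphi,x)$. For $\varphi\in\PL_m$ it is the convex hull of the linear pieces that meet at $x$. We call $\varphi$ \emph{regular at $x$} if every matrix in $\partial\varphi(x)$ has positive determinant. We then have open subsets
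\[
\calC_m\subseteq\calR_m\subseteq\calU_m,
\]
where $\calR_m$ consists of the maps regular at every $x\neq0$, and $\calC_m$ of those regular everywhere.

A map in $\calL_m$ that is regular off the origin does not vanish there, since $\varphi(x)=Mx$ for $M\in\partial\varphi(x)$. It is locally bi-Lipschitz off the origin by Clarke's inverse function theorem \cite{Clarke}, so it is a covering of $\R^m\setminus\{0\}$. By constancy of the degree, a path of such maps that starts in $\calR_m$ stays there.

\begin{lemma}\label{l:mollify}
For $m\geq2$ the inclusion $\Diff^+(S^{m-1})\to\calR_m$ is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
A member of $\calR_m$ that is $C^1$ off the origin amounts to an orientation-preserving $C^1$ diffeomorphism of $S^{m-1}$ together with a positive $C^1$ scaling function. So these members form a subspace weakly equivalent to $\Diff^+(S^{m-1})$. It suffices to deform any compact $K\subseteq\calR_m$ into that subspace, keeping inside it the maps that are already there.

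Let $k_\varepsilon$ be a smooth probability density on $\SO(m)$ supported within $\varepsilon$ of the identity, and put $\varphi^\varepsilon(x)=\int g^{-1}\varphi(gx)\,k_\varepsilon(g)\,dg$. This map is homogeneous and smooth off the origin, and it depends continuously on $\varphi$. Each $\partial\varphi_0(x_0)$, with $(\varphi_0,x_0)\in K\times S^{m-1}$, has a convex neighbourhood of matrices with positive determinant. By semicontinuity and compactness, there is $\varepsilon$ such that for all $(\varphi,x)\in K\times S^{m-1}$ one of these neighbourhoods contains both $\partial\varphi(x)$ and $D\varphi^\varepsilon(x)$. Then $(1-t)\varphi+t\varphi^\varepsilon$ is the required deformation.
\end{proof}

The inclusion $\SO(m)\to\Diff^+(S^{m-1})$ is a homotopy equivalence for $2\leq m\leq4$. This is elementary for $m=2$. It is due to Smale \cite{Smale} for $m=3$, and to Hatcher \cite{Hatcher} for $m=4$, where connectedness had been proved by Cerf \cite{Cerf}. In the next two statements $P$ is either a point, with $\partial P=\emptyset$, or the interval $[0,1]$.

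\begin{corollary}\label{c:low}
For $1\leq m\leq4$, every map $(P,\partial P)\to(\calR_m,\calC_m)$ is homotopic relative to $\partial P$ to a map into $\calC_m$.
\end{corollary}
\begin{proof}
We have $\calR_1=\calC_1$. For $2\leq m\leq4$ the inclusion $\SO(m)\to\calR_m$ is a weak equivalence. So it is enough to join each $\varphi\in\calC_m$ to $\SO(m)$ within $\calC_m$. By homogeneity $\partial\varphi(x)\subseteq\partial\varphi(0)$ for all $x$. Hence the segment from $\varphi$ to any $M\in\partial\varphi(0)$ lies in $\calC_m$, and we continue through linear maps.
\end{proof}

\begin{prop}\label{p:regularise}
Let $2\leq n\leq5$. Let $(\varphi_s)_{s\in P}$ be a continuous family in $\calU_n$, linear on the cones of a fixed complete unimodular fan $\Sigma$, with $\varphi_s\in\calR_n$ for $s\in\partial P$. Then the family is homotopic in $\calU_n$, relative to $\partial P$, to a family in $\calR_n$.
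\end{prop}
\begin{proof}
Write $x_a$ for the hat of $\Sigma$ at the generator $a$. For a non-zero cone $\sigma\in\Sigma$, with linear span $V_\sigma$, put
\[
\rho_\sigma=\min_{a\in\sigma}x_a,\qquad r_\sigma=\max_{b\notin\sigma}x_b,\qquad W_\sigma=\{r_\sigma<\rho_\sigma\},
\]
where $a$ and $b$ range over generators. The open set $W_\sigma$ contains the relative interior of $\sigma$ and lies in its open star. Two sets $W_\sigma$ and $W_{\sigma'}$ are disjoint unless one cone is a face of the other. Call $\psi\in\PL_n$ \emph{$\sigma$-linear} if $\psi(x+v)=\psi(x)+\psi(v)$ for all $x$ and all $v\in V_\sigma$.

We deform the family, within finite-dimensional subspaces of $\PL_n$, so as to achieve the following for $k=n-1,\dots,0$ in turn.
\begin{itemize}
\item[$(*_k)$] Each $\varphi_s$ is regular outside the cones of $\Sigma$ of dimension at most $k$. For each non-zero such cone $\sigma$, it agrees on $W_\sigma$ with a $\sigma$-linear map.
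\end{itemize}
The given family satisfies $(*_{n-1})$, and $(*_0)$ is the conclusion. Assume $(*_k)$ with $k\geq1$. We make a change inside $W_\sigma$ for each $\sigma$ of dimension $k$. These sets are disjoint, so we fix $\sigma$ and write $V,\rho,r$ for $V_\sigma,\rho_\sigma,r_\sigma$. Put $m=n-k$, so that $1\leq m\leq4$.

\emph{A deformation of the tangent maps.} Let $\psi_s$ be the $\sigma$-linear map that agrees with $\varphi_s$ on $W_\sigma$. It is the tangent map of $\varphi_s$ at the relative interior of $\sigma$, so it lies in $\calU_n$ and depends continuously on $s$. Choose a rational decomposition $\R^n=V\oplus\R^m$, and a continuous family $M_s$ of linear maps of positive determinant that agree with $\psi_s$ on $V$. Then
\[
\psi_s(v,y)=M_s\bigl(v+f_s(y),\ \chi_s(y)\bigr),\qquad\chi_s\in\calU_m\cap\PL_m.
\]
The derivatives of $M_s^{-1}\psi_s$ are block triangular, so $\psi_s$ is regular at $(v,y)$ exactly when $\chi_s$ is regular at $y$. By $(*_k)$, then, $\chi_s\in\calR_m$. For $s\in\partial P$ we have $\chi_s\in\calC_m$.

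Corollary~\ref{c:low} gives a homotopy $\chi_{s,t}$ in $\calR_m$, relative to $\partial P$, from $\chi_s$ to a family in $\calC_m$. These two sets are open and $\PL_m$ is dense. Approximating $\chi_{s,t}-\chi_s$ by a piecewise-affine function of $(s,t)$ with values in $\PL_m$, we may therefore assume that all $\chi_{s,t}$ are linear on one complete unimodular fan. Let $h_i$ be the hats of that fan. Put
\[
\psi_{s,t}(v,y)=M_s\bigl(v+f_s(y),\ \chi_{s,t}(y)\bigr).
\]
These maps are regular off $V$, and $\psi_{s,1}$ is regular everywhere. By compactness there is $\eta>0$ such that adding a map of Lipschitz constant less than $\eta$ to any $\psi_{s,t}$ leaves it regular off $V$. Each difference $\psi_{s,t'}-\psi_{s,t}$ has the form $\sum_ih_i(y)w_i$, where the vectors $w_i\in\R^n$ tend to zero uniformly with $t'-t$.

\emph{Inserting the deformation.} There is a rational constant $\lambda>0$ with $h_i(y)\leq\lambda r(v,y)$ for all $i$. For rational $\varepsilon\in(0,1)$ put
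\[
h_i^\varepsilon=\min\bigl(h_i,\ \lambda\max(\varepsilon\rho-r,0)\bigr),\qquad
K_\varepsilon\Bigl(\sum_ih_iw_i\Bigr)=\sum_ih_i^\varepsilon w_i .
\]
The function $h_i^\varepsilon$ vanishes where $r\geq\varepsilon\rho$, and equals $h_i$ where $r\leq\varepsilon\rho/2$. Its Lipschitz constant is bounded independently of $\varepsilon$. So we can fix $N$ such that, with $\varepsilon_j=4^{-j}/2$, all the maps
\[
d_{s,j}=K_{\varepsilon_j}\bigl(\psi_{s,(j+1)/N}-\psi_{s,j/N}\bigr),\qquad0\leq j<N,
\]
have Lipschitz constant less than $\eta$. Set $\varphi_{s,0}=\varphi_s$ and $\varphi_{s,j+1}=\varphi_{s,j}+d_{s,j}$, and join consecutive maps by segments. Nothing moves when $s\in\partial P$.

By induction, $\varphi_{s,j}=\psi_{s,j/N}$ on the open set $U_j=\{r<4^{-j}\rho\}$. By the choice of $\eta$, every map on the segment from $\varphi_{s,j}$ to $\varphi_{s,j+1}$ is regular on $U_j\setminus V$. The map $d_{s,j}$ vanishes near each point outside $U_j$, except possibly where $r=\rho=0$, that is, on the proper faces of $\sigma$. It follows that all linear pieces keep positive determinant, so the deformation stays in $\calU_n$ by Lemma~\ref{l:degree}. It also follows that regularity is not lost at any point outside $\sigma$. Finally, $\varphi_{s,N}$ equals $\psi_{s,1}$ on $U_N$, so it is regular on the relative interior of $\sigma$.

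It remains to check the second clause of $(*_{k-1})$ at a non-zero proper face $\sigma'$ of $\sigma$. On $W_{\sigma'}$, the function $\rho$ is the minimum of the $x_a$ with $a\in\sigma\setminus\sigma'$. So there $h_i^\varepsilon$ is a fixed piecewise-linear expression in $h_i$ and the $x_b$ with $b\notin\sigma'$. On the star of $\sigma'$, each of these functions agrees with a piecewise-linear function invariant under translation by $V_{\sigma'}$. Hence $d_{s,j}$ agrees on $W_{\sigma'}$ with a $\sigma'$-linear map, as required.
\end{proof}

\begin{theorem}\label{t:smooth}
For $2\leq n\leq5$ there is a surjective homomorphism
\[
\calP_n\longrightarrow\pi_0\Diff^+(S^{n-1})
\]
with kernel $\calS_n$.
\end{theorem}
\begin{proof}
Points and paths in $\calU_n$ can be approximated by points and polygonal paths in $\PL_n$. So Proposition~\ref{p:regularise} shows that $\pi_0\calR_n\to\pi_0\calU_n$ is bijective. By Lemma~\ref{l:mollify} we may identify $\pi_0\calU_n$ with $\pi_0\Diff^+(S^{n-1})$. Send $\theta\in\calP_n$ to its path component. This map is onto because $\calP_n$ is dense in $\calU_n$.

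Composition on the right with an element of $\calP_n$ is a continuous self-map of $\calU_n$. So is composition on the left with $f\in\Diff^+(S^{n-1})$. Indeed, it is continuous for the Lipschitz norm because $Df$ is uniformly continuous on the sphere of rays, and it sends the dense subset $\calP_n$ into $\calL_n$ by the preceding sentence. Now let $\theta,\theta'\in\calP_n$ be joined to diffeomorphisms $f,f'$. Then $\theta\theta'$ is joined to $f\theta'$, and $f\theta'$ to $ff'$. So our map is a homomorphism.

The segment from the identity to a slide lies in $\calU_n$, so $\calS_n$ is in the kernel. For the converse, cover $\calU_n$ by open boxes, by which we mean products of open sets of scalar functions, one for each of the $n$ components. Let $\theta,\theta'\in\calP_n$ lie in one box contained in $\calU_n$. Replace the components of $\theta$ with those of $\theta'$ one at a time. Each step stays in $\calP_n$, and is composition on the left with a slide along a coordinate axis. Hence $\theta'\in\calS_n\theta$. A path in $\calU_n$ is covered by a finite chain of boxes, and consecutive boxes share an element of $\calP_n$ by density. So every element of the kernel lies in $\calS_n$.
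\end{proof}

\section{Main result, and final remarks}\label{s:main}

Write $\calM=\pi_0\Diff^+(S^4)$ for the smooth mapping class group of the four-sphere. Recall that $G_n$ is anti-isomorphic to $\Aut F_n$.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item For $n\leq4$ every automorphism of $F_n$ is tame. For $2\leq n\leq5$ the tame subgroup $T_n$ is generated by $\GL_n(\Z)$ and $\mu$. In particular, $\Aut F_n$ is finitely generated for $n\leq4$.
\item The group $T_5^+$ is the commutator subgroup of $G_5^+$, and $G_5^+/T_5^+\cong\calM$.
\item Let $n\geq5$. If $\calM$ is non-trivial, then $F_n$ has a wild automorphism. If $\calM$ is not finitely generated, then neither is $\Aut F_n$. For $n=5$ both converses hold.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $3\leq n\leq5$ and suppose $G_{n-1}=T_{n-1}$. Restrict the homomorphism of Theorem~\ref{t:smooth} to $G_n^+$. The restriction is onto by Lemma~\ref{l:onto}, and has kernel $T_n^+$ by Theorem~\ref{t:integral}. Thus
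\[
G_n^+/T_n^+\cong\pi_0\Diff^+(S^{n-1}).
\]
The right-hand side is trivial for $n=3,4$, and $T_n$ contains a reflection. Starting from Lemma~\ref{l:two} we obtain $G_3=T_3$, then $G_4=T_4$, and then $G_5^+/T_5^+\cong\calM$. Lemma~\ref{l:generators} supplies the generators and shows that $T_5^+$ is perfect. Since the quotient is Abelian by Proposition~\ref{p:normal}, $T_5^+$ is the commutator subgroup.

The group $T_5^+$ has index two in $T_5$, so it is finitely generated. The third item for $n=5$, with both converses, now follows from the second. Proposition~\ref{p:stable} extends it to all $n\geq5$.
\end{proof}

\begin{corollary}\label{c:dichotomy}
Assume that $S^4$ has an exotic diffeomorphism, as announced in \cite{GGH}. Then every automorphism of $F_n$ is tame if, and only if, $n\leq4$.\qed
\end{corollary}

By Theorem~\ref{t:main}(2), the conclusion of the corollary is equivalent to its assumption. In particular, an algebraic proof that some automorphism of $F_5$ is wild would prove that exotic diffeomorphisms of $S^4$ exist.

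\begin{remark}
The map $\mu$ is the tropicalisation of the birational map $z_1\mapsto z_1(1+z_2)$ of the algebraic torus, and the elements of $\GL_n(\Z)$ are tropicalisations of monomial maps. So, for $n\leq4$, every element of $G_n$ is the tropicalisation of a subtraction-free birational map that has subtraction-free inverse and preserves the invariant volume form up to sign.
\end{remark}

Two questions remain open. We have not written down a wild automorphism of $F_5$ by lattice-group terms: the proof obtains one by approximating an exotic diffeomorphism and applying Lemma~\ref{l:onto}. And we have not determined generators for $\Aut F_n$ when $n\geq6$. In particular, we do not know whether finite generation of $\calM$ implies that of these groups.

\appendix
\section{Automorphisms of MV-algebras}\label{a:mv}

Let $\Gamma$ be Mundici's functor, which sends a unital Abelian lattice-group to its unit interval. Di Nola and Lettieri \cite{DL} proved that $G\mapsto\Gamma(\Z\times_{\mathrm{lex}}G,(1,0))$ is an equivalence between Abelian lattice-groups and perfect MV-algebras. Let $\mathcal O_n$ be the image of $F_n$. The germ at the origin of a piecewise-affine function with integer coefficients is an integer plus an element of $F_n$. So $\mathcal O_n$ is the MV-algebra of germs of $[0,1]$-valued such functions at a lattice point of $\R^n$. Since $\Aut\mathcal O_n\cong\Aut F_n$, Theorem~\ref{t:main} yields the following.

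\begin{theorem}
The automorphism group of the MV-algebra $\mathcal O_n$ is finitely generated for $n\leq4$. The Abelianisation of the group of orientation-preserving automorphisms of $\mathcal O_5$ is $\pi_0\Diff^+(S^4)$.\qed
\end{theorem}

Free MV-algebras behave differently, because of their separable quotients.

\begin{prop}
The automorphism group of the free MV-algebra on two generators is not finitely generated.
\end{prop}
\begin{proof}
The surjections onto the separable algebra $\{0,\frac1N,\dots,1\}$ correspond to the finitely many points of denominator $N$ in $[0,1]^2$. Automorphisms permute these points, and the sign of the permutation is a homomorphism $\epsilon_N$ to $\{\pm1\}$.

Let $Q_k$ be the axis-parallel square with centre $c=(\frac12,\frac12)$ and side $1/(2k+1)$. Panti \cite[\S3]{Panti} constructs an automorphism $R'_k$ that is the identity outside the interior of $Q_k$ and rotates $Q_{k+1}$ by a quarter turn. In homogeneous coordinates, $c$ and any two adjacent vertices of $Q_k$ form a basis of $\Z^3$. So a rational interior point of $Q_k$ other than $c$ has denominator $2a+(2k+1)b$ with integers $a,b\geq1$, and $a=b=1$ exactly at the four vertices of $Q_{k+1}$. Hence $\epsilon_N(R'_k)=1$ for $N<2k+3$, while $\epsilon_{2k+3}(R'_k)=-1$. The homomorphisms $\epsilon_3,\epsilon_5,\dots$ are therefore distinct, and a finitely generated group has only finitely many homomorphisms to $\{\pm1\}$.
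\end{proof}

\end{document}
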